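# Hidden Naturalness from a Winding Top Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a composite Higgs model in which a chain of vector-like quarks passes $n$ times through the same Goldstone matrix. The top loop is finite, and its effective cutoff obeys the sharp bound $\Lambda_t^2\ge 3\zeta(3)(y_tf/n)^2$. Earlier chains have $n\le2$ and cannot reach 10% tuning for $f$ above 2.3 TeV. A model with $n=4$ is built on an $SU(5)$ link, with a finite $SU(2)$ gauge loop and a collective quartic. At one loop, with logarithms and hypercharge included, the tuning is 9% at $f=4$ TeV and 6% at $f=5$ TeV. The same accounting gives 2% for the $f=3$ TeV point of Chung and Goertz. Under the criterion they use, $f=5$ TeV is tuned to better than 10%.

## I. Introduction

The mass term of the Higgs doublet in the Standard Model (SM) is sensitive to short distances. Loops of top quarks, weak bosons and the Higgs field shift it by

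$$\delta m_H^2=-\frac{3y_t^2}{8\pi^2}\Lambda_t^2+\frac{9g^2}{64\pi^2}\Lambda_g^2+\frac{3\lambda}{8\pi^2}\Lambda_h^2 .\tag{1}$$

If the Higgs is a pseudo-Nambu-Goldstone boson (pNGB) with decay constant $f$, all three cutoffs normally grow with $f$. Even very natural constructions, such as Gegenbauer's Twin [1], therefore work near $f=1$ TeV.

Chung and Goertz reached $f=3$ TeV at a quoted tuning of 10% with third-generation-philic bosons [2]. Their top loop is cut off by a light extended-hypercolor boson through an assumed form factor [3], which we take at face value. Their tuning is set by $\Lambda_g=M_{W'}=3.6$ TeV. This omits the logarithm that multiplies $M_{W'}^2$, as well as the hypercharge loop.

In this letter, we raise $f$ further while keeping these terms. The new ingredient is a perturbative top sector in which the top mass is proportional to $\sin(nh/f)$. Its partners have masses of order $y_tf/n$, while the gauge sector still sees the scale $f$.

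The closest earlier top sectors are the finite ones of Katz et al. [4] and the maximally symmetric chains of Csáki et al. [5]. They have $n=1$ or $2$, and we borrow the parity-twisted mass term from the latter. Higher harmonics of a Goldstone field have also been obtained from large representations [1,6], discrete symmetries [7] and clockwork [8]. To our knowledge, the repeated use of one link in the top sector and the bound in Sec. IV A are new.

## II. A Concrete Model

The model combines (1) **collective symmetry breaking** for the bosons with (2) a **winding chain** for the top quark. The bosonic ingredients are known. We use the littlest Higgs [9] in Thaler's two-site form [10], where $SO(5)$ vectors soften the gauge loop [11]. An approximate T-parity [12] is implemented with an extra link, following Pappadopulo and Vichi [13].

### A. Basics of the $SU(5)$ link

A QCD-like hypercolor theory with five flavors gives a field $U\to LUR^\dagger$ under $SU(5)_L\times SU(5)_R$. We define

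$$\Sigma_0=\begin{pmatrix}0&0&\mathbb I_2\\0&1&0\\\mathbb I_2&0&0\end{pmatrix},\qquad \Omega=\mathrm{diag}(1,1,-1,1,1),\qquad \tilde U=\Sigma_0U^*\Sigma_0 .\tag{2}$$

The subgroup $SO(5)\subset SU(5)_R$ that preserves $\Sigma_0$ is gauged. Then $\Sigma=U\Sigma_0U^T$ parametrizes $SU(5)/SO(5)$, and $\tilde U\to(\Sigma_0L^*\Sigma_0)\tilde UR^\dagger$. The Higgs doublet $H$ and a complex triplet $\phi$ enter as

$$U=e^{i\Pi/f},\qquad \Pi=\begin{pmatrix}0&H&\sqrt2\,\phi\\H^\dagger&0&H^T\\\sqrt2\,\phi^\dagger&H^*&0\end{pmatrix}.\tag{3}$$

For $H=(0,h/\sqrt2)^T$, $\phi=0$ and $\theta=h/f$, one has

$$\tilde U=\Omega U\Omega=U^\dagger,\qquad U^ke_3=\cos k\theta\;e_3+i\sin k\theta\;\frac{e_2+e_5}{\sqrt2},\tag{4}$$

where the $e_i$ are the standard basis vectors.

### B. The gauge sector

Inside $SU(5)_L$ we gauge $SU(2)_I\times SU(2)_{II}\times U(1)_Y\times U(1)_D$, with generators

$$\begin{aligned}
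T_I^a&=\tfrac12\,\mathrm{diag}(\sigma^a,0,0),& T_{II}^a&=\tfrac12\,\mathrm{diag}(0,0,-\sigma^{a*}),\\
Y&=\tfrac12\,\mathrm{diag}(1,1,0,-1,-1),& D&=\tfrac1{10}\,\mathrm{diag}(1,1,-4,1,1)+\delta\,Y .
\end{aligned}\tag{5}$$

Both $SU(2)$ couplings equal $\sqrt2g_0$, and both $U(1)$ couplings equal $g_0'$. The $SO(5)$ coupling is $g_R$, with generators normalized to $\mathrm{tr}\,T^AT^B=\delta^{AB}$. For $\delta=0$ this is the T-parity-symmetric gauging. A nonzero $\delta$ will be needed for the $T$ parameter.

An $SU(2)$-valued link $U_\ell$ connects $SU(2)_I$ and $SU(2)_{II}$. The kinetic terms are

$$\mathcal L=\frac{f^2}{4}\,\mathrm{tr}|D_\mu U|^2+\frac{f_\ell^2}{4}\,\mathrm{tr}|D_\mu U_\ell|^2 .\tag{6}$$

They give $v=f\sin\theta$, so $f$ and $\xi=v^2/f^2$ have the same meaning as in Ref. [2]. The SM couplings are $g^{-2}=g_0^{-2}+g_R^{-2}$ and $g'^{-2}=g_0'^{-2}+g_R^{-2}$.

The heavy vectors include the unmixed $SO(5)$ bosons, a T-even triplet $W_+$, a T-odd triplet $W_-$ and a singlet $Z_D$. Their masses are

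$$M_R^2=\frac{g_R^2f^2}{2},\quad M_+^2=M_R^2+\frac{g_0^2f^2}{2},\quad M_-^2=g_0^2\Big(\frac{f^2}{2}+f_\ell^2\Big),\quad M_D^2\simeq\frac{g_0'^2f^2}{10}.\tag{7}$$

We use the cutoff $\Lambda=4f$. We set $f_\ell^2=f^2/5$, so that the two-flavor cutoff $4\pi f_\ell/\sqrt2$ takes the same value.

Each light SM doublet is the T-even combination of two doublets $q_I$ and $q_{II}$. The odd combination gets a mass from $\bar q'_R(q_I-U_\ell q_{II})$, which does not involve the Higgs [13]. The light fermions are neutral under $U(1)_D$, and their Yukawa operators are made invariant with powers of $\Sigma_{33}$. They have no tree-level coupling to $W_-$ or $Z_D$ before electroweak symmetry breaking. The unbroken gauge group is anomaly-free, and we assume Wess-Zumino terms cancel the anomalies of the broken currents [14].

### C. The top sector

We add two Dirac color triplets: an $SO(5)$ vector $\chi$, and a field $\psi$ transforming with $\Sigma_0L^*\Sigma_0$. The third-generation doublet $q_L$ fills components 4 and 5 of a $\mathbf 5$ of $SU(5)_L$, and $t_R$ fills component 3. All four fields carry an additional hypercharge $2/3$. Their couplings are

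$$-\mathcal L=m_1\bar q_LU\chi_R+m_2\bar\chi_R\tilde U^\dagger\psi_L+m_3\bar\psi_L\Omega\psi_R+m_4\bar\psi_R\tilde U\chi_L+m_5\bar\chi_LU^\dagger t_R+\text{h.c.}\tag{8}$$

The third term is gauge invariant because $\Omega$ commutes with the generators (5). By Eq. (4), the ordered product of the five matrices is

$$W=U\tilde U^\dagger\,\Omega\,\tilde UU^\dagger=U^2\,\Omega\,U^{-2}=U^4\Omega .\tag{9}$$

Without $\Omega$ the four Higgs rotations would cancel. With it they add.

We assume that only neighbors in the chain couple. This is technically natural. Each $m_j$ breaks its own chiral $U(1)$, so other couplings arise only with a loop factor and a product of the $m_j$.

It is useful to treat a general chain,

$$-\mathcal L=\sum_{j=1}^{2N+1}m_j\bar\Psi_{j-1}V_j\Psi_j+\text{h.c.},\qquad \Psi_0=q_L,\quad\Psi_{2N+1}=t_R ,\tag{10}$$

with $N\ge1$, $m_j>0$ and unitary $V_j$. The inner fields are complete five-plets of alternating chirality. Let $W=V_1\cdots V_{2N+1}$, and let $P_Q$ project on components 4 and 5. We say that the chain has winding number $n$ if

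$$s^2\equiv|P_QWe_3|^2=\tfrac12\sin^2n\theta .\tag{11}$$

Equation (8) has $N=2$ and $n=4$. Joining $k$ copies of its five matrices by further $\Omega$ masses gives $N=3k-1$ and $n=4k$.

## III. The pNGB potential

### A. Quartic and Higgs loop

Let $\Sigma_I$ and $\Sigma_{II}$ be the upper-left and lower-right $2\times2$ blocks of $\Sigma$. The collective potential of Ref. [9] is

$$V_s=\frac{\lambda_sf^4}{8}\,\mathrm{tr}\big(\Sigma_I^\dagger\Sigma_I+\Sigma_{II}^\dagger\Sigma_{II}\big)=M_\phi^2\,\mathrm{tr}\,\phi^\dagger\phi+\lambda_s|H|^4+\dots,\tag{12}$$

with $M_\phi^2=2\lambda_sf^2$.

Let $\mathcal M^2$ be the covariant Hessian of $V_s$, whose trace is the Laplacian of $V_s$. The function $V_s$ lies in $\mathbf{15}\otimes\overline{\mathbf{15}}=\mathbf 1+\mathbf{24}+\mathbf{200}$, and the $\mathbf{24}$ is absent because it contains no $SO(5)$ singlet. Up to a constant, $V_s$ is therefore an eigenfunction of the Laplacian, and $\mathrm{tr}\,\mathcal M^2$ has no $|H|^2$ term.

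At order $|H|^2$, the doublet eigenvalues sum to $12\lambda_s|H|^2$, and the symmetry directions of $V_s$ stay massless. The six $\phi$ eigenvalues must then shift by $-12\lambda_s|H|^2$ in total. Inserting this in $\mathrm{tr}\,\mathcal M^4\ln(\mathcal M^2/\Lambda^2)/64\pi^2$ gives, to logarithmic accuracy,

$$m_{H,s}^2=\frac{3\lambda_s}{8\pi^2}M_\phi^2\ln\frac{\Lambda^2}{M_\phi^2}.\tag{13}$$

### B. Gauge loop

In Landau gauge, $V_g=\frac{3}{32\pi^2}\int dp^2\,p^2\ln\det(p^2+M^2)$. The Higgs enters through the mass term $\frac{f^2}{4}\mathrm{tr}(U^\dagger A_LU-A_R)^2$. After the $SO(5)$ fields $A_R$ are eliminated, the diagonal entry for a generator $G$ of $SU(5)_L$, with its coupling included, is

$$\Gamma_G=p^2+M_G^2-\frac{f^2}{2}\,\frac{M_R^2}{p^2+M_R^2}\,\big\|\mathcal P(U^\dagger GU)\big\|^2 .\tag{14}$$

Here $M_G^2$ does not depend on $H$, $\mathcal P$ projects on $\mathfrak{so}(5)$, and $\|G\|^2=\mathrm{tr}\,G^\dagger G$.

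Take $G_\pm^a=g_0(T_I^a\pm T_{II}^a)$. At $H=0$,

$$\Gamma_+=\frac{p^2(p^2+M_+^2)}{p^2+M_R^2},\qquad\Gamma_-=p^2+M_-^2 .\tag{15}$$

Off-diagonal entries involving these triplets start at order $|H|^2$ and do not affect the mass term. The matrices $G_+$ and $i[\Pi,G_-]$ lie in $\mathfrak{so}(5)$, while $G_-$ and $i[\Pi,G_+]$ are orthogonal to it. Conjugation preserves the norm, so the projected norm in Eq. (14) changes by $\mp\|[\Pi,G_\pm]\|^2/f^2$.

Using $\sum_a\|[\Pi,G^a_\pm]\|^2=3g_0^2|H|^2$ and $g_0^2M_R^2=g^2M_+^2$, we find $m_{H,g}^2=9g^2\Lambda_g^2/64\pi^2$ with

$$\begin{aligned}
\Lambda_g^2&=M_+^2\int_0^\infty dp^2\left[\frac1{p^2+M_+^2}-\frac{p^2}{(p^2+M_R^2)(p^2+M_-^2)}\right]\\
&=\frac{M_+^2}{M_R^2-M_-^2}\left[M_R^2\ln\frac{M_R^2}{M_+^2}-M_-^2\ln\frac{M_-^2}{M_+^2}\right].
\end{aligned}\tag{16}$$

This is independent of $\Lambda$.

For $\delta=0$, the abelian loop follows by replacing $9g^2\to3g'^2$, $M_+^2\to M_R^2+g_0'^2f^2/2$ and $M_-\to M_D$. It is below $(10\text{ GeV})^2$ for our parameters. The term $\delta\,Y$ adds an even piece with $\|[\Pi,Y]\|^2=|H|^2$, whose interference with the odd part of $D$ vanishes. To leading order in $g'/g_R$,

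$$m_{H,Y}^2=\frac{3g'^2}{64\pi^2}\,\delta^2M_R^2\ln\frac{\Lambda^2}{M_R^2}.\tag{17}$$

### C. Top loop

We trade the masses in Eq. (10) for a scale $\bar m$ and positive weights $w_0,\dots,w_{2N+1}$:

$$m_j=\frac{\bar m}{\sqrt{w_{j-1}w_j}},\qquad\sum_{j\text{ even}}w_j=\sum_{j\text{ odd}}w_j=1 .\tag{18}$$

This can always be done. The ratios $w_{j+1}/w_{j-1}=m_j^2/m_{j+1}^2$ and the two sums fix the weights, and $m_1$ then fixes $\bar m$. The even and odd weights are the probability distributions of the doublet and singlet zero modes.

For a constant background, unitary redefinitions of $\Psi_1,\dots,\Psi_{2N}$ remove the $V_j$. The only remnant is that $t_R$ couples to $\Psi_{2N}$ along the unit vector $We_3$.

Let $\mathcal H$ be the Hermitian matrix of all mass terms. Up to a power of $p$, the fermion determinant is $\det(p+i\mathcal H)$. After rescaling node $j$ by $\sqrt{w_j/\bar m}$, this matrix has diagonal entries $zw_j$, with $z=p/\bar m$, and hopping entries $i$. The determinant of a path from node $a$ to node $b$ obeys

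$$K_{a,b}=zw_bK_{a,b-1}+K_{a,b-2},\qquad K_{a,a-1}=1,\quad K_{a,a-2}=0 .\tag{19}$$

Write $K=K_{0,2N+1}$, $K_Q=K_{0,2N}$, $K_T=K_{1,2N+1}$ and $K_X=K_{1,2N}$. The recursion gives

$$\mathcal T\equiv\prod_{j=0}^{2N+1}\begin{pmatrix}zw_j&1\\1&0\end{pmatrix}=\begin{pmatrix}K&K_Q\\K_T&K_X\end{pmatrix},\qquad\det\mathcal T=1 .\tag{20}$$

Without $t_R$, two components form paths from $0$ to $2N$, and three form paths from $1$ to $2N$. The field $t_R$ attaches to these two groups with weights $s^2$ and $1-s^2$. Its Schur complement gives

$$\det(p+i\mathcal H)\propto K_Q^2K_X^3\left[s^2\frac{K}{K_Q}+(1-s^2)\frac{K_T}{K_X}\right]=K_QK_X^2\,\big(K_QK_T+s^2\big).\tag{21}$$

The one-loop potential, exact in $h$, is therefore

$$V_t=-\frac{3}{8\pi^2}\int_0^\infty dp^2\,p^2\ln\left[1+\frac{\sin^2n\theta}{2K_QK_T}\right].\tag{22}$$

Both $K_Q$ and $K_T$ are odd polynomials of degree $2N+1$ with positive coefficients, so $V_t$ is finite. By Eq. (18), both equal $z+O(z^3)$. The light root of Eq. (21) is then $m_t=\bar ms$ to leading order in $s$. With $m_{H,t}^2=-3y_t^2\Lambda_t^2/8\pi^2$, we obtain

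$$\bar m=\frac{y_tf}{n},\qquad\Lambda_t^2=\int_0^\infty dp^2\,F(p^2),\qquad F=\frac{z^2}{K_QK_T}.\tag{23}$$

## IV. The Higgs potential and Naturalness

The contributions must add up to the observed mass term,

$$m_{H,t}^2+m_{H,g}^2+m_{H,Y}^2+m_{H,s}^2=-\mu^2,\qquad\mu^2=m_h^2/2 .\tag{24}$$

We define $\Delta$ as the magnitude of the largest term divided by $\mu^2$, and quote the tuning $1/\Delta$. The three bosonic terms are positive, so the largest term is that of the top.

### A. How low the top cutoff can be

Every chain of the form (10) with winding number $n$ satisfies

$$\boxed{\;\Lambda_t^2\ \ge\ 3\zeta(3)\left(\frac{y_tf}{n}\right)^2\;}\tag{25}$$

for any length and any masses. Equal masses give $\Lambda_t^2\le8(y_tf/n)^2$ for every $N$, and they approach the bound as $N\to\infty$.

To prove the bound, note that the $j$th factor in Eq. (20) is symmetric, with operator norm $\exp[\operatorname{arsinh}(zw_j/2)]\le e^{zw_j/2}$. The weights sum to 2, so $\|\mathcal T\|_{\rm op}\le e^z$. Since $\det\mathcal T=1$, the singular values of $\mathcal T$ are $e^{\pm\sigma}$ with $0\le\sigma\le z$. Hence

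$$4K_QK_T\le(K_Q+K_T)^2+(K-K_X)^2=\mathrm{tr}\,\mathcal T^T\mathcal T-2=4\sinh^2\sigma\le4\sinh^2z .\tag{26}$$

Thus $F\ge z^2/\sinh^2z$. Equation (25) follows from $\int_0^\infty2z^3dz/\sinh^2z=3\zeta(3)$.

For equal masses, $w_j=1/(N+1)$, and Eq. (19) is solved by

$$K_Q=K_T=\frac{\sinh[(2N+2)\kappa]}{\cosh\kappa},\qquad\sinh\kappa=\frac{z}{2N+2}.\tag{27}$$

The coefficient of $z^3$ is $N(N+2)/[6(N+1)^2]\ge1/8$. Therefore $F\le(1+z^2/8)^{-2}$, which gives $\Lambda_t^2\le8\bar m^2$. Moreover $K_Q\to\sinh z$ as $N\to\infty$, so dominated convergence shows that the constant in Eq. (25) is optimal.

For $n\le2$ and $y_t=0.82$, the bound implies

$$\Delta\ge1.98\,(f/\text{TeV})^2 .\tag{28}$$

Within this class, no choice of sites or masses allows 10% tuning above $f=2.3$ TeV. Winding lowers the floor by a factor $4/n^2$.

### B. Benchmarks

We now take Eq. (8) with $m_5=m_1$ and $m_4=m_2$, so that $w_j=w_{5-j}$. Then $F=(1+p^2/M_1^2)^{-2}(1+p^2/M_2^2)^{-2}$, where

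$$M_1^2+M_2^2=m_1^2+2m_2^2+m_3^2,\qquad M_1^2M_2^2=m_1^2m_2^2+m_1^2m_3^2+m_2^4 .\tag{29}$$

The integral in Eq. (23) is

$$\Lambda_t^2=\frac{M_1^2M_2^2}{(M_2^2-M_1^2)^2}\left[M_1^2+M_2^2-\frac{2M_1^2M_2^2}{M_2^2-M_1^2}\ln\frac{M_2^2}{M_1^2}\right].\tag{30}$$

We use SM couplings near 3 TeV [15]: $g^2=0.40$, $g'^2=0.13$, $y_t=0.81$–$0.82$ and $\lambda\simeq0.08$. Expanding Eq. (22) to order $|H|^4$ and subtracting the $\overline{\rm MS}$ top loop gives the threshold

$$\delta\lambda(M_1)=\frac{2n^2}{3f^2}|m_{H,t}^2|-\frac{3y_t^4}{16\pi^2}\left[1+\int_0^\infty dp^2\,\frac{dF^2}{dp^2}\ln\frac{p^2}{M_1^2}\right]\approx0.03 .\tag{31}$$

The remainder must come from $\lambda_s$. To leave room for bosonic thresholds we take $\lambda_s=0.065$, which is also the value $\lambda_{\rm SM}/2$ considered in Ref. [2]. A shift of $0.01$ in $\lambda_s$ changes $\Delta$ by about 10%.

Table I gives two solutions of Eq. (24). The bottom loop, at most about $0.3\mu^2$, is omitted.

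| | A | B | Ref. [2] |
|---|---|---|---|
| $f$ [TeV] | **4** | **5** | **3** |
| $\Lambda$ [TeV] | 16 | 20 | 12 |
| $y_t$ | 0.82 | 0.81 | |
| $(w_0,w_2,w_4)$ | $(\frac13,\frac5{12},\frac14)$ | $(\frac13,\frac13,\frac13)$ | |
| $g_R^2$ | 5.0 | 2.7 | |
| $\delta$ | 0.35 | 0.40 | |
| $\Lambda_t$ [TeV] | 1.87 | 2.21 | |
| $\Lambda_g$ [TeV] | 3.0 | 3.4 | 5.6 |
| $m_{H,g}^2/\mu^2$ | 6.6 | 8.5 | 23 |
| $m_{H,Y}^2/\mu^2$ | 0.7 | 1.1 | 11 |
| $m_{H,s}^2/\mu^2$ | 3.2 | 4.9 | 11 |
| $m_{H,t}^2/\mu^2$ | −11.4 | −15.5 | −46 |
| Tuning | **9%** | **6%** | **2%** |

*Table I. Benchmarks and one-loop contributions to the Higgs mass term.*

The last column is the point $f=3$ TeV, $M_{W'}=3.6$ TeV of Ref. [2], evaluated with our couplings and $\Lambda=4f$:

- The gauge term is the one in Eq. (29) of that paper, $\Lambda_g^2=M_{W'}^2\ln(\Lambda^2/M_{W'}^2)$. The choice $\Lambda=4\pi f$ made there would double it.
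- The scalar term is Eq. (33) of that paper at the same $\lambda_s$, with no logarithm added.
- Hypercharge has no partner there, and is estimated as $3g'^2\Lambda^2/64\pi^2$.
- The top term is the value required by Eq. (24).

On this equal footing, $\Delta/f^2$ is smaller in our model by a factor of seven to eight. The gain also holds under the original criterion, in which 10% tuning means $\Lambda_g=3.6$ TeV. Point B meets it at $f=5$ TeV with no logarithm dropped.

Two further comparisons are useful. Any chain with $n\le2$ is tuned to 3% or worse at $f=4$ TeV, and to 2% or worse at $f=5$ TeV. For Gegenbauer's Twin, Eq. (12) of the second paper in Ref. [1] gives an inverse sensitivity of $8\pi^2m_h^2/(3y_t^4f^2)$ for $v\ll f$. With our $y_t$, this is 6% and 4% at the two points. That measure differs from ours and counts the top sector alone.

### C. Stability of the result

The entries of $\Omega$ have equal modulus because that mass term preserves a $U(5)$, as in maximal symmetry [5]. The other couplings break this $U(5)$, so we check that the relation hides no tuning.

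Replace the entry $-1$ by $-r$, and call the resulting matrix $\Omega_r$. Take equal masses $m$ and set $u=p/m$. Eliminating nodes 0, 1, 4 and 5 leaves $\det(\mathcal A+\Omega_r\mathcal B^{-1}\Omega_r)$ times a factor independent of $H$, where

$$\mathcal A=\beta+(\alpha-\beta)U^{-2}P_QU^2,\qquad\mathcal B=\beta+(\alpha-\beta)U^{-2}e_3e_3^TU^2,\tag{32}$$

with $\alpha=u+u/(1+u^2)$ and $\beta=u+1/u$. Expanding to order $\theta^2$, with $t=u^2$, gives

$$m_{H,t}^2=-\frac{3m^4}{2\pi^2f^2}\int_0^\infty\frac{dt}{t+2+r^2}\left[\frac{(1+r)^2}{(t+1)^2(t+3)}+\frac{(1-r^2)\,t}{t^2+3t+1}\right].\tag{33}$$

This is finite for all $r$. At $r=1$, $\partial\ln|m_{H,t}^2|/\partial\ln r=-2.0$, so the result is less sensitive to $r$ than to $m$.

The chain also renormalizes the Higgs kinetic term. Since $q_L$ and $t_R$ see one quarter and one half of the trace, respectively,

$$\frac{\delta f^2}{f^2}\simeq\frac{3}{4\pi^2f^2}\left(\frac{m_1^2}{4}+m_2^2+m_4^2+\frac{m_5^2}{2}\right)\ln\frac{\Lambda^2}{M_1^2}\approx0.3 .\tag{34}$$

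Our $f$ is the low-energy value. The five-flavor estimate of the strong scale is then $4\pi f\sqrt{0.7/5}\approx4.7f$, consistent with $\Lambda=4f$. This effect grows with $n$, which is why we stop at $n=4$.

We have not computed two-loop terms, including the usual quadratic sensitivity of a collective quartic. Equation (34) suggests that they change $\Delta$ by tens of percent. The comparison in Table I is made at one loop on both sides.

## V. The spectrum of new particles

The singlet quarks and the doublets of hypercharge $1/6$ have masses $M_{1,2}$. The zeros of $K_X$ give two doublets $(X_{5/3},X_{2/3})$. The lighter one has

$$M_X=\tfrac12\Big(\sqrt{4m_2^2+m_3^2}-m_3\Big).\tag{35}$$

Besides $H$ and $\phi$, one real triplet $\omega$ remains uneaten. A constant $\omega$ adds $g^2M_+^2M_-^2\omega^2$ to the charged-boson determinant $p^2(p^2+M_+^2)(p^2+M_-^2)$. The gauge loop then gives

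$$M_\omega^2=\frac{3g^2}{8\pi^2}\,\frac{M_+^2M_-^2}{M_+^2-M_-^2}\ln\frac{M_+^2}{M_-^2}.\tag{36}$$

| | $M_X$ | $M_1$ | $M_2$ | $M_+$ | $M_-$ | $M_D$ | $M_\phi$ | $M_\omega$ |
|---|---|---|---|---|---|---|---|---|
| A | 1.74 | 2.65 | 4.22 | 6.6 | 2.2 | 0.46 | 1.4 | 0.43 |
| B | 1.88 | 3.04 | 5.26 | 6.3 | 2.9 | 0.58 | 1.8 | 0.50 |

*Table II. Masses in TeV.*

The masses of the T-odd partners of the light doublets are free, and we take them near 2 TeV.

## VI. Collider Searches

We compare the spectrum with published limits. We have not recast any search.

### A. Cutoff of gauge loop: Heavy gauge bosons

The $W_+$ couples to light doublets with strength $g\,g_0/g_R$, which is $0.29g$ at A and $0.42g$ at B. It is heavier than the 6.0 TeV limit that applies at full SM strength [16].

The $W_-$ and $Z_D$ couple to light fermions only through T-parity violation, which we estimate at the percent level of a weak coupling. The $Z_D$ is third-generation-philic, with a coupling to $q_L$ of about $g'\delta/2\approx0.07$. The four-top limit quoted in Ref. [2] reaches 0.5 TeV for a coupling of 0.3, where the rate is about twenty times larger.

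### B. Cutoff of top loop: Vector-like quarks

The $X$ doublet is the most accessible state. ATLAS excludes a degenerate doublet below 1.59 TeV, and a doublet $T$ alone below 1.56 TeV [17]. Both benchmarks lie above these values. We have not included the recent CMS search for $X_{5/3}$ [18]. A limit $M>1.74$ TeV would be met by rescaling point A, at the cost $\Delta\approx11.4\,(M/1.74\text{ TeV})^2$.

### C. Cutoff of Higgs loop and other pNGBs

The triplets $\phi$ and $\omega$ are produced mainly in electroweak pairs. The chain breaks T-parity, so they are unstable and can decay to third-generation quarks.

## VII. Precision Tests

### A. Higgs couplings

The couplings to weak bosons deviate at order $\xi<0.004$. The gluon coupling follows from the determinant of the quark mass matrix [19]. By Eq. (21), this is proportional to $\sin4\theta$, so

$$\kappa_g=4\sin\theta\cot4\theta\simeq1-\tfrac{11}{2}\xi .\tag{37}$$

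This gives 0.979 at A and 0.987 at B. A shift in $\kappa_g$ much larger than the one in $\kappa_V$ is the characteristic sign of winding.

### B. Flavor constraints

Let $\theta_{sb}$ be the left-handed $s$–$b$ mixing angle. The even vectors couple non-universally to the fraction $w_4$ of $b_L$ on the $SO(5)$ site. Together with $Z_D$ exchange, they give

$$\left(\frac{g_{sb}}{M}\right)^2_{\rm eff}\simeq\Big(w_4^2+\tfrac52\delta^2\Big)\frac{\theta_{sb}^2}{f^2}.\tag{38}$$

The $B_s$ mixing bound $g_{sb}/M\le1/(194\text{ TeV})$ [20] requires $\theta_{sb}\lesssim0.03$, compared with 0.01 in Ref. [2].

### C. Electroweak precision tests

The $SO(5)$ vectors contribute to $S$ at tree level. The neutral mass terms $\frac{v^2}{8}(g_ZZ-\delta g_0'Z_D)^2+\frac{f^2}{20}g_0'^2Z_D^2$, with $g_Z^2=g^2+g'^2$, contribute to $T$. The results are

$$S\simeq\frac{4\pi v^2}{M_R^2}\approx0.02,\qquad\alpha_{\rm em}T_{\rm tree}=\tfrac52\delta^2\xi .\tag{39}$$

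The chain modifies the $Zt\bar t$ couplings. In the rotated basis of Sec. III C, the eigenvalue equation gives $t_L$ a relative singlet amplitude $-s\sum_{i<j,\ i\text{ odd}}w_i$ at even node $j$. Undoing the rotation, the net amplitudes at nodes 2 and 4 are

$$a_2=2-4w_4,\qquad a_4=4w_0-1,\tag{40}$$

in units of $\theta/\sqrt2$. At nodes 3 and 1, $t_R$ has the same amplitudes in the hypercharge-$1/6$ doublet, and amplitudes 2 and 3 in the $X$ doublet. On the $SO(5)$ nodes, the $T^3$ coupling carries an extra factor $\cos\theta$. Hence

$$\delta g_{t_L}=-\frac\xi4\big[w_2a_2^2+w_4(a_4^2+1)\big],\qquad\delta g_{t_R}=-\frac\xi4\big[w_2(4-a_2^2)+w_4(9-a_4^2)\big].\tag{41}$$

The chain leaves $Zb_L\bar b_L$ unchanged, so $\delta V_{tb}=\delta g_{t_L}$. The leading logarithm is then [21]

$$\alpha_{\rm em}T_{\rm loop}\simeq\frac{3y_t^2}{8\pi^2}\,(2\delta g_{t_R}-\delta g_{t_L})\ln\frac{M_X^2}{m_t^2}.\tag{42}$$

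With $y_t=0.87$ at the intermediate scale, $T_{\rm loop}\approx-0.10$ at A and $-0.09$ at B. This alone would be excluded, which is why we need $\delta\ne0$.

Equation (39) adds 0.15 and 0.12, respectively, so $(S,T)\approx(0.02,0.04)$ at both points. This agrees with the fit used in Ref. [2], $S=-0.01\pm0.07$ and $T=0.04\pm0.06$ with 92% correlation [22]. The allowed range of $T_{\rm tree}$ spans about a factor of two, so the cancellation is mild. We have not computed the non-logarithmic loop terms. A shift of 0.05 in $T$ can be absorbed in $\delta$ while changing $\Delta$ by less than 0.5.

### D. $Zb\bar b$ coupling

The matrix $U$ acts trivially on the bottom component, which is the custodial protection of Ref. [23]. Only $Z$–$Z_D$ mixing contributes, giving $\delta g_{b_L}\simeq-\frac54\delta^2\xi$. Its magnitude is about $6\times10^{-4}$ at most, well inside the range $-2.5\times10^{-3}\lesssim\delta g_{b_L}\lesssim5\times10^{-3}$ used in Ref. [2].

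## VIII. Conclusions

A fermion chain that passes $n$ times through one Goldstone link cuts off the top loop at a scale of order $y_tf/n$. We derived its one-loop potential in closed form and proved a sharp lower bound on this cutoff. Within this class of top sectors, 10% tuning above $f=2.3$ TeV requires $n>2$.

With $n=4$ and two vector-like five-plets, the model reaches $f=4$–$5$ TeV and a cutoff of 16–20 TeV at a one-loop tuning of 9–6%. Counted in the same way, this improves $\Delta/f^2$ over third-generation-philic hidden Naturalness by a factor of seven to eight.

The improvement concerns large $f$. Near $f=1$ TeV, the models of Refs. [1,2] are less tuned than our benchmarks. Our model also has more fields, and the origin of its nearest-neighbor couplings is left to a UV completion. Its most direct tests are an $X_{5/3}$ quark below about 2 TeV and a reduction of the Higgs coupling to gluons by one to two percent.
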